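\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quasi-solitons with two components and equal diffusivities, or\\
Why reflection needs no asymmetric diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-solitons are pulses in dissipative media that survive collisions and
reflect from impermeable walls. Simulations have found them in three-component
excitable systems with self-diffusion only, where they were explained by an
effective cross-diffusion. Here we prove that they exist in a two-component
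system with equal diffusivities and a globally attracting rest state. The pulse
is exponentially stable, recovers its shape and speed after a head-on collision,
and bounces for ever between two distant walls. These properties persist under
small changes of the kinetics and the diffusivities, and so occur in reversible
mass-action systems. Two components is the minimum. With three, the
diffusivities can be any positive numbers. With five equal diffusivities we
obtain envelope quasi-solitons with a prescribed envelope and carrier wave.
\end{abstract}

\section{Motivation}

Two pulses that meet in an excitable medium usually destroy each other. Those
that survive the meeting, or bounce off a wall, and then regain their former
shape are called quasi-solitons. They are common in simulations of models with
cross-diffusion~\cite{TBHB,BT11}. The diffusion matrices of those models have
complex or zero eigenvalues, which thermodynamics forbids for real chemical
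species~\cite{VE}.

Biktashev and Tsyganov~\cite{BT16} found a way round this difficulty. They
showed formally that eliminating a fast, rapidly diffusing third component can
produce such a matrix. In the corresponding three-component self-diffusive
system they computed quasi-solitons, both of fixed shape and of envelope type.
This raises two questions. Can robust quasi-solitons be proved to exist in a
self-diffusive excitable system? And do they need a third component, or any
difference between the diffusivities? The second question matters in chemistry,
where small molecules in solution diffuse at similar rates. When all the
diffusivities are equal, the effective cross-diffusion of~\cite{BT16} vanishes.

The available analysis concerns pulses that are slow or far apart. Very slow
pulses can turn back before they touch. This was shown by singular perturbation
methods in~\cite{MNO}, and near a drift bifurcation, under spectral hypotheses,
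in~\cite{EMN}. For pulses assumed to be stable there are theories of weak
interaction~\cite{Ei}, approach~\cite{SW} and separation~\cite{Wr}, which do not
cover the collision itself. We know of no published proof that stable pulses in
a self-diffusive excitable system re-emerge from a full collision.

In this paper we give such a proof, with two components, equal diffusivities
and no spectral hypotheses. The kinetics is constructed for the purpose, and
the mechanism is geometric. A pulse traces a loop in the phase plane. Where the
loop bends, diffusion pulls the state inwards and the reaction pushes it
outwards. In a collision the spatial gradient vanishes, and the reaction is
left unbalanced. We put a slight but sharp bend in the loop. The resulting
displacement is logarithmically large where two pulses meet, but stays small
where two pulses are born and in spatially uniform solutions. It can therefore
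trigger exactly one new pair of pulses.

Section~\ref{methods} gives the definitions and the tools.
Section~\ref{results} constructs the system, follows the collision, and extends
the result to other diffusivities, to chemical kinetics and to envelope waves.
Section~\ref{discussion} relates it to earlier work and says what remains open.

\section{Methods: distant pulses, scalar fronts and focusing}\label{methods}

\subsection{Distant pulses}

We consider
\begin{equation}\label{rd}
u_t=Du_{xx}+f(u),\qquad x\in\R,\quad u\in\R^n,
\end{equation}
with $D$ positive and diagonal. Solutions are bounded and uniformly continuous,
and $\norm\cdot$ is the supremum norm. We write $C$ for large constants and
$\beta,\gamma,\mu$ for small positive ones. The kinetics is called
\emph{excitable} if it supports a pulse although $\dot u=f(u)$ has a single
equilibrium $u_r$, linearly stable and globally attracting.

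A \emph{pulse} is a nonconstant solution $U(x-ct,t)$ with $c>0$, periodic in
the second argument and tending exponentially to $u_r$ at both ends. It has
\emph{fixed shape} if it does not depend on the second argument, and is
\emph{modulated} otherwise. For $p=(s,t')$ put $U_p(x)=U(x-s,t')$ and
$p+t=(s+ct,t'+t)$. The pulse is \emph{stable} if, whenever
$d=\norm{u(0)-U_p}$ is small, there is $\hat p$ with
\begin{equation}\label{stable}
|\hat p-p|\le Cd,\qquad \norm{u(t)-U_{\hat p+t}}\le Ce^{-\beta t}d\quad(t\ge0).
\end{equation}
A \emph{pair} is a function $U_{p,p'}(x)=U_p(x)+U_{p'}(-x)-u_r$. Its signed
half-distance is $\ell=(s+s')/2$. The pair is \emph{approaching} if $\ell<0$
and \emph{receding} if $\ell>0$.

A stable pulse is a \emph{quasi-soliton} if there are $\delta,\ell_1>0$ such
that every solution starting within $\delta$ of a pair $U_{p,p'}$ with
$\ell\le-\ell_1$ satisfies
\begin{equation}\label{qs}
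\norm{u(t)-U_{\hat p+t,\hat p'+t}}\le Ce^{-\beta t}\quad(t\ge0),\qquad
|\hat p-p|+|\hat p'-p'|\le C,
\end{equation}
for some $\hat p,\hat p'$, with $C$ uniform for $\ell$ in bounded sets. For
even data this describes reflection from a Neumann wall at $x=0$.

The next lemma is an elementary version of estimates in~\cite{Ei,SW,Wr}.

\begin{lemma}\label{far}
Let $U$ be stable and let $d=\norm{u(0)-U_{p,p'}}$ be small. There are
$\hat p,\hat p'$ within $Cd$ of $p,p'$ such that, for every $T$,
\[
\norm{u(t)-U_{\hat p+t,\hat p'+t}}\le Ce^{-\beta t}d+C_Te^{-\mu|\ell|},
\qquad 0\le t\le T .
\]
The same holds for a single pulse on an interval with Neumann conditions, where
$|\ell|$ is its distance from the nearer end.
\end{lemma}

\begin{proof}
Cut the line midway between the pulses, and let $I$ be the half containing
$U_p$. Let $\tilde u(0)-U_p$ be $u(0)-U_p$ truncated to modulus $d$. Then
$\tilde u$ obeys \eqref{stable}, and
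$|u(0)-\tilde u(0)|\le Ce^{-\mu|\ell|}e^{\mu\operatorname{dist}(x,I)}$. By
Duhamel's formula and Gronwall's inequality in this weight,
$|u-\tilde u|\le C_Te^{-\mu|\ell|}$ on $I$ for $t\le T$. The other half is
treated alike. For an interval $I$, use the even periodic extension of $u$.
\end{proof}

We refer to this weighted estimate as \emph{locality}. Applying the lemma at
steps of a fixed large length $T$ gives
\begin{equation}\label{iter}
d_{j+1}\le d_j/2+Ce^{-\mu|\ell_j|},\qquad \ell_{j+1}=\ell_j+cT+O(d_j).
\end{equation}
Hence a solution near a distant receding pair converges exponentially to such
a pair. A solution coming from far away reaches $|\ell|\in[\ell',\ell'+2cT]$
with error at most $d_0+Ce^{-\mu\ell'}$, for any large $\ell'$.

\begin{lemma}\label{robust}
Suppose that \eqref{rd} has a quasi-soliton.
\begin{enumerate}
\item[(a)] So does every system with $D$ close and $f$ close in $C^3$ on a
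large ball.
\item[(b)] On a long Neumann interval $[0,L]$, a solution starting near the
pulse, far from the ends, is reflected at the two ends in turn for all time.
After each reflection it passes the midpoint within $Ce^{-\gamma L}$ of a pulse.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pulse is a fixed point of a time-$T$ map followed by a shift. By
\eqref{stable}, for large $T$ the derivative of this map is the identity on the
tangent space of $\{U_p\}$ and a contraction on the quotient. The implicit
function theorem continues the fixed point, with the shift, and in the
modulated case $T$, as further unknowns. In the fixed-shape case, uniqueness up
to shifts makes it a travelling wave. It is exponentially localised because the
rest state is linearly stable, and the contraction gives \eqref{stable} with
uniform constants (see~\cite{He}). So \eqref{iter} holds uniformly.

Choose $\ell'\ge\ell_1$ with $Ce^{-\mu\ell'}\ll\delta$. By \eqref{iter}, a
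perturbed solution coming from far away arrives within $\delta$ of an
unperturbed pair with $|\ell|\in[\ell',\ell'+2cT]$. By \eqref{qs}, after a
fixed time $T_1$ the unperturbed flow carries every such state well inside the
receding regime of \eqref{iter}. By continuous dependence, so does the
perturbed flow.

(b) By \eqref{iter} the pulse comes to a distance of about $\ell'$ from a wall,
with error below $\delta$. For the next $T_1$ units of time, locality keeps it
within $Ce^{-\gamma L}$ of an even solution on the line. It thus leaves the
wall close to a pulse, and \eqref{iter} applies again.
\end{proof}

\subsection{Two solutions of a scalar equation}

Fix $a\in(0,1/10)$ and a smooth $1$-periodic function $g$ with simple zeros at
$0$ and $a$, negative on $(0,a)$, positive on $(a,1)$, and with $\int_0^1g>0$.
The equation
\begin{equation}\label{scalar}
\theta_t=\theta_{xx}+g(\theta)
\end{equation}
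is a phase model of excitability of the kind introduced in~\cite{ER}. It has a
front $\phi(x-ct)$ with $c>0$, decreasing from $1$ to $0$ and stable in the
sense of \eqref{stable}~\cite[\S5.4]{He}. Its pairs are
$\Phi_{s,s'}(x)=\phi(x-s)+\phi(-x-s')-1$. Lemma~\ref{far} applies to them,
since adding an integer to $\theta$ preserves \eqref{scalar}. By the gradient
estimate for the heat equation it also holds in $C^1$.

We use two theorems of Fife and McLeod~\cite{FM} on data with values in
$[0,1]$. If $\liminf_{x\to-\infty}\theta>a>\limsup_{x\to\infty}\theta$, the
solution converges uniformly to a translate of the front. If the datum has
compact support and is at least $1/5$ on a long enough interval, the solution
converges uniformly to a receding pair.

\emph{Annihilation.} The first solution we need is the entire solution
of~\cite{Ya,CG}. To obtain it, start \eqref{scalar} at $t=-j$ from the
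subsolution $\max\{\phi(x-ct),\phi(-x-ct)\}-1$ and let $j\to\infty$. By
\eqref{iter}, the limit $\Theta$ approaches $\Phi_{ct,ct}$ exponentially as
$t\to-\infty$. It is even, lies in $(-1,0)$, and tends to $0$ as $|x|\to\infty$
or $t\to\infty$. The maximum principle and Hopf's lemma give
\[
\Theta_t>0,\qquad \Theta_x>0\ \ (x>0),\qquad \Theta_{xx}(0,t)>0 .
\]
Moreover, $\Theta_t$ is bounded below where $\Theta$ is away from $-1$ and $0$.
So, as in~\cite{FM}, the functions
$\Theta(x,t_0+t\pm Cd(1-e^{-\beta t}))\pm de^{-\beta t}$ are super- and
subsolutions for $t\ge0$ and small $d$. A solution that is once within $d$ of
$\Theta$ therefore stays within $Cd$ of it. We shift time so that
$\Theta(0,0)=-1/5$.

\emph{Birth.} For $X>0$ put $\theta_X=\Theta(X,0)\in(-1/5,0)$. Let $\Theta^+$
solve \eqref{scalar} with
\[
\Theta^+(x,0)=1/5\quad(|x|<X),\qquad \Theta^+(x,0)=\Theta(x,0)\quad(|x|\ge X).
\]
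Since $g(\theta_X)>0$, we have $\inf_x\Theta^+>\theta_X$ for $t>0$.

\begin{lemma}\label{birth}
For large $X$, the solution $\Theta^+$ comes arbitrarily close in $C^1$ to
arbitrarily distant receding pairs. On the level set $\Theta^+=4/5$ we have
$\Theta^+_x\ne0$, except at one point, where $\Theta^+_t>0>\Theta^+_{xx}$.
\end{lemma}

\begin{proof}
Take a compactly supported datum of height $1/5$ that converges to a receding
pair. By continuous dependence and \eqref{iter}, it still does so after a small
constant is subtracted. This gives a lower bound for $\Theta^+$ that is the
same for all large $X$. A wider datum gives an upper bound of the same kind.
Limits of $\Theta^+(x+ct_j,t+t_j)$ as $t_j\to\infty$ thus lie between two
fronts, and so converge to a front. The two bounds make the passage to the
limit uniform on $x\ge-ct_j$, and evenness gives the first claim.

By Sturm's theorem~\cite{An}, on $x>0$ the profile first decreases and then
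increases to $0$; either part may be empty. Wherever $\Theta^+>0$, the strong
maximum principle and Hopf's lemma then give $\Theta^+_x<0$ for $x>0$ and
$\Theta^+_{xx}<0$ for $x=0$. The lower bound gives $\Theta^+(0,t)>4/5$ after a
time independent of $X$. Until then, as $X\to\infty$, the solution near $x=0$
tends with its derivatives to that of $\dot\theta=g(\theta)$, $\theta(0)=1/5$.
So $\Theta^+(0,t)$ crosses $4/5$ once, with positive speed.
\end{proof}

We fix such an $X>2$ from now on.

\subsection{Focusing}

Let $J\ge0$ be smooth, supported in $(-1,1)$ and of integral one, and put
$J_\eta(v)=J(v/\eta)/\eta$. Let $\Pot[F]$ be the solution of $w_t=w_{xx}+F$
with zero initial data. Over a time $T$,
\begin{equation}\label{L1}
|\Pot[F]|\le\sqrt T\,\sup_t\norm{F(t)}_{L^1}.
\end{equation}
Thus $\Pot[J_\eta(v)]$ is bounded independently of $\eta$ if $v$ crosses zero a
bounded number of times with $|v_x|\ge\gamma$. At a tangency, the answer
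depends on whether two zeros are disappearing or appearing.

\begin{lemma}\label{focus}
Let $v$ be defined on a space-time rectangle, with $1/M\le v_t\le M$, and
restrict $J_\eta(v)$ to that rectangle.
\begin{enumerate}
\item[(a)] Let $1/M\le v_{xx}\le M$, and let $v=v_x=0$ at an interior point
$(x_1,t_1)$. Then $\Pot[J_\eta(v)](x,t_1)\ge\gamma\log(1/\eta)-C$ for
$|x-x_1|\le\sqrt\eta$. The constants depend only on $M$ and on the distance of
the point from the boundary.
\item[(b)] Let $v_{xx}\le-1/M$, and let each $v(\cdot,t)$ have an interior
maximum. Then $\Pot[J_\eta(v)]\le CM$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s=t_1-t$ be small, with $s\ge M\eta$. On $[x_1,x_1+2M\sqrt s]$ the
function $v$ passes from at most $-\eta$ to at least $\eta$. There $|v|\le Cs$,
so $|v_x|\le C\sqrt s$ by interpolation. The integral of $J_\eta(v)$ over this
interval is therefore at least $\gamma/\sqrt s$. The heat kernel is also at
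least $\gamma/\sqrt s$ there. Integrating $ds/s$ gives the claim.

(b) Let $t_l$ be the first time at which $\max v\ge l$. At a time $t'>t_l$ the
level $v=l$ has at most two points, and $v_x^2\ge2(t'-t_l)/M^2$ at each. Its
contribution at time $t$ is at most
$CM\int_{t_l}^t(t-t')^{-1/2}(t'-t_l)^{-1/2}dt'=CM\pi$. Now average over $l$
with weight $J_\eta(l)$.
\end{proof}

\section{Results}\label{results}

\begin{theorem}\label{main}
There is a smooth excitable kinetics $f:\R^2\to\R^2$ for which
$u_t=u_{xx}+f(u)$ has a quasi-soliton of fixed shape. Every system with nearby
kinetics and diffusivities also has one, and the pulse bounces for ever on any
sufficiently long Neumann interval.
\end{theorem}

The second sentence follows from the first by Lemma~\ref{robust}. One component
is not enough: by comparison with uniform solutions, a globally attracting rest
state would then attract all bounded data. The next three subsections prove the
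first sentence.

\subsection{Construction of the kinetics}

The parameters
\begin{equation}\label{order}
\nu,\quad 1/N,\quad \tau,\quad \sigma,\quad \eta,\quad 1/K,\quad h
\end{equation}
are chosen in this order, each sufficiently small given its predecessors. The
times $\nu$ and $\tau$ appear only in the proof. Put $\eps=h^6$ and $k=h^{-8}$.
In the estimates below, constants are independent of \eqref{order} unless
stated otherwise.

We need the following smooth cut-off functions with values in $[0,1]$. Those of
$\theta$ are $1$-periodic.
\begin{itemize}
\item $\chi(\theta)$ is supported in $(a/2,2a)$, and $\chi(a)=1$.
\item $\chi_1(\theta)$ is supported in $(1/4,3/4)$ and equals $1$ on $[1/3,2/3]$.
\item $A_1(\theta)$ is positive exactly on $(-1/4,\theta_X)$.
\item $A_2(\theta)$ is supported in $(-1/5+1/N,\,1/5)$ and equals $1$ on
$[-1/5+2/N,\,1/5-1/N]$.
\item $b(\rho)$ is positive exactly on $(3,6)$.
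\item $B(\rho)$ is positive exactly for $\rho>1$ and equals $1$ for $\rho\ge2$.
\end{itemize}
Define
\begin{align*}
S&=\sigma\bigl(J_\eta(\theta+1/5)-\chi(\theta)\bigr),&
W&=1-\chi(\theta)+k\chi_1(\theta),\\
H&=KA_1(\theta)b(\rho)-NB(\rho),&
G&=N^2A_2(\theta)B(\rho-2),
\end{align*}
with $S$ extended periodically. The term $J_\eta$ is the sharp bend that
detects a collision. The function $H$ amplifies the signal and later removes
it, and $G$ launches the new pulses. The terms with $\chi$ prevent a second
equilibrium at the threshold $\theta=a$.

\emph{The loop.} Identify $\R^2$ with $\mathbb C$. If $\alpha'>0$ and
$\alpha(\theta+1)=\alpha(\theta)+2\pi$, then $\Gamma=e^{i\alpha}/\sqrt{\alpha'}$
is a closed curve with $\Im(\bar\Gamma\Gamma')=1$. Hence
$\Gamma''=-\kappa\Gamma$ with real $\kappa$. Start from a fixed $\alpha$ equal
to $\arctan\theta$ on $|\theta|\le2/5$, where $\Gamma=1+i\theta$. On
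$|\theta|\le1/3$ replace it by the argument of the solution of
$\Gamma''=-\eps S\Gamma$, $\Gamma(0)=1$, $\Gamma'(0)=i$. On
$1/3\le|\theta|\le2/5$ the two curves are straight and $O(\eps)$-close, and we
interpolate their arguments. Then
\[
\kappa=\eps S+\kappa_1,\qquad |\kappa_1|\le C,\qquad
\operatorname{supp}\kappa_1\subset[1/3,2/3]\pmod 1 .
\]

Define $P$ by $P(\phi)=-\phi'$ and extend it periodically. It is Lipschitz, and
smooth and positive off the integers. Write $u=r\Gamma(\theta)$ and
$r=1+\eps\rho$, and for $r\ge1/2$ put
\begin{equation}\label{f}
f(u)=\bigl(r\kappa P^2-\eps W\rho+\eps H\bigr)\Gamma+r(g+G)\Gamma' .
\end{equation}
This is smooth, because $\kappa$ vanishes near the integers. Since
\[
u_t-u_{xx}=(r_t-r_{xx}+r\kappa\theta_x^2)\Gamma
+(r\theta_t-r\theta_{xx}-2r_x\theta_x)\Gamma',
\]
the system $u_t=u_{xx}+f(u)$ becomes
\begin{align}
\theta_t&=\theta_{xx}+g+G+E,& E&=2\eps\rho_x\theta_x/r,\label{th}\\
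\rho_t&=\rho_{xx}-W\rho+H+r(S+\kappa_1/\eps)\,q,& q&=P(\theta)^2-\theta_x^2.\label{rho}
\end{align}
It has the exact pulse $\rho=0$, $\theta=\phi(x-ct)$, that is, $U=\Gamma(\phi)$.

\emph{The inner region.} Let $\vartheta$ be an angular coordinate equal to
$\alpha(\theta)$ for $r\le1/8$. For $r\ge1/4$ let it be an increasing
reparametrisation of $\theta$ sending $0,a,1$ to $0,\pi,2\pi$, and interpolate
convexly in between. Call the set $\sin\vartheta=0$, together with the origin,
the \emph{axis}. Consider the conditions
\begin{equation}\label{signs}
\dot\vartheta\sin\vartheta<0\ \text{ off the axis},\qquad
\dot\vartheta=0,\ \ \dot r\cos\vartheta>0\ \text{ on it}.
\end{equation}
They hold for the constant field $f=1$ when $0<r\le1/8$, for \eqref{f} when
$1/4\le r\le1/2$, and for the field $\dot r=\cos\vartheta$,
$\dot\vartheta=-\sin\vartheta$ when $r>0$. They are convex conditions, so a
partition of unity in $r$ extends $f$ to $r<1/2$ while keeping \eqref{signs}.

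\emph{Global attraction.} The point $u_r=\Gamma(0)$ is an equilibrium with
eigenvalues $g'(0)$ and $-1$. By \eqref{signs} there is none in $r\le1/2$.
Elsewhere $\dot\theta=0$ requires $\theta=0$, or $\theta=a$, or $0<\theta<a$
with $\rho>3$. In the first case $\dot\rho=-\rho-NB(\rho)$, and in the other
two $\dot\rho<0$. So $u_r$ is the only equilibrium. Also $\dot r\le-\eps N$ for
$r\ge2$, so every orbit enters $r\le2$.

The part of the axis with $\rho\le3$ is forward invariant and flows to $u_r$.
A periodic orbit would surround $u_r$ and cross the axis only where $\rho>3$,
with $\dot\theta>0$. It would thus contain an arc from $\theta=a$ to $\theta=1$
ending with $\rho>3$. Take the last part of this arc on which $\rho>0$ and
$\theta>1/3$; there $\dot\theta>0$. While $\theta\le2/3$ we have
$\dot\rho\le-k\rho+C/\eps$. So either this part starts later with $\rho=0$, or
$\rho\le\eps^{-1}e^{-\gamma k}+Ch^2\le1$ at $\theta=2/3$. Afterwards, while
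$\rho\le3$, we have $d\rho/d\theta\le C\sigma J_\eta(\theta-4/5)$. Hence
$\rho\le1+C\sigma<3$ to the end, a contradiction. By the Poincar\'e--Bendixson
theorem, $u_r$ attracts the whole plane.

The kinetics also has the usual threshold. The orbit of $\Gamma(a/2)$ returns
directly to rest, whereas that of $\Gamma(2a)$ first travels round the loop.

\subsection{Reduction to the scalar equation}

Put $m=\norm\rho+h^5\norm{\rho_x}$. When $r\ge1/2$, this gives
$|E|\le4hm|\theta_x|$.

\begin{lemma}\label{apriori}
Suppose that $\norm{\theta_x}\le C$ and $m\le3$ at $t=0$. On any fixed time
interval, for small $h$, we have $1/2<r<2$ and $\norm{\theta_x}\le C(N)$, and
$E=O(h)$ as $h\to0$ with the other parameters fixed. With
$\Pi=2\Pot[|S(\theta)q|]+Ch^2\sup\norm q$,
\begin{gather}
\min(0,\inf\rho(0))-\Pi\le\rho\le\max(6,\norm{\rho(0)})+\Pi,\label{b1}\\
h^5\norm{\rho_x(t)}\le e^{-kt}h^5\norm{\rho_x(0)}+Ch\sup(\norm\rho+\norm q).\label{b2}
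\end{gather}
As long as $\rho\le3$ everywhere, we also have
\begin{equation}\label{b3}
|\rho|\le v+\Pi,\qquad\text{where}\quad
v_t=v_{xx}-(1-\chi(\theta))v,\quad v(0)=|\rho(0)|.
\end{equation}
\end{lemma}

\begin{proof}
Work first on an interval where $|E|\le1$ and $1/2\le r\le2$. Duhamel's formula
for \eqref{th} gives $\norm{\theta_x}\le C(N)$. Where $\kappa_1\ne0$ we have
$W\ge k$, so the term $r\kappa_1q/\eps$ is absorbed by a constant barrier of
size $C\sup\norm q/(\eps k)=Ch^2\sup\norm q$. Further, $H=0$ for $\rho\le1$,
$H\le0$ for $\rho\ge6$, and $\rho H\le0$ for $\rho\le3$. The maximum principle
now gives \eqref{b1} and \eqref{b3}.

Next write \eqref{rho} as $\rho_t=\rho_{xx}-k\rho+F$. For small $h$ we have
$|F|\le Ck(|\rho|+|q|)$. The contribution of $F$ to $\norm{\rho_x}$ is at most
$k^{-1/2}\sup\norm F$, which is \eqref{b2}. Thus $m$ is bounded independently
of $h$. So $E=O(h)$ and $r=1+O(\eps)$, and the provisional bounds never fail.
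\end{proof}

The three inequalities may be restarted at any time in the interval. From now
on, $d=\norm{\theta-\Phi_{s,s'}}_{C^1}$.

\begin{lemma}\label{contract}
There are $T,\delta_0,\ell_0$, independent of \eqref{order}, with the following
property. Let $d\le\delta_0$, $m\le5/2$ and $|\ell|\ge\ell_0$ at $t=0$. Then
$\rho<3$ on $[0,T]$. At time $T$, after $s$ and $s'$ are each advanced by
$cT+O(d)$, the new values satisfy
\[
d'\le d/4+Ce^{-\mu|\ell|}+Chm,\qquad
m'\le m/4+C\sigma(d+e^{-\mu|\ell|}).
\]
The same holds for a single front, without the terms $e^{-\mu|\ell|}$.
\end{lemma}

\begin{proof}
Let $\bar m$ be the running maximum of $m$. While $\bar m<3$, we have $G=0$ and
$|E|\le C_Th\bar m$. So $\theta$ is within $C_Th\bar m$ in $C^1$ of the
solution of \eqref{scalar} with the same datum. By Lemma~\ref{far}, its
distance from a moving pair is at most
\[
Ce^{-\beta t}d+C_T(e^{-\mu|\ell|}+h\bar m),
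\]
and $\norm q$ obeys a bound of the same form. In particular, $\theta$ meets the
support of $S$ only within the two fronts, where $|\theta_x|\ge\gamma$. Hence
$\norm{S(\theta)}_{L^1}\le C\sigma$, and \eqref{L1} gives
$\Pi\le C_T\sigma(d+e^{-\mu|\ell|}+h\bar m)$.

The support of $\chi(\theta)$ has measure at most some $L_0$ independent of
$T$. Therefore
\[
\frac{\norm{v(t)}}{\norm{v(0)}}\le
e^{-t}+\int_0^te^{-t'}\min\bigl(1,L_0/\sqrt{4\pi t'}\bigr)\,dt'<1
\qquad\text{for } t>L_0^2/4\pi .
\]
By iteration, $v$ decays exponentially. Fix $T$ such that $Ce^{-\beta T}\le1/8$
and $\norm{v(T)}\le\norm{v(0)}/8$, and then fix $\delta_0$ and $\ell_0$. Now
\eqref{b2} and \eqref{b3} give $\bar m\le(1+Ch)m+C\sigma(d+e^{-\mu|\ell|})<3$,
and at time $T$ they give the stated bounds.
\end{proof}

It follows that $d+\sqrt h\,m$ obeys \eqref{iter}, and that the conditions
$d\le\delta_0$, $m\le5/2$ reproduce themselves. For fixed $h$, parabolic
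smoothing turns closeness in the supremum norm into smallness of $d+m$. Thus
\emph{the pulse $U$ is stable}. Moreover, a solution with
\begin{equation}\label{exit}
d\le\delta_0,\qquad m\le5/2,\qquad \ell\ge\ell_0
\end{equation}
converges exponentially to a receding pair.

\subsection{The collision}

Fix all the parameters except $h$. Consider any sequence of solutions with
$h\to0$ whose initial data have $d+m\to0$ and $\ell\to-\infty$. We write $o(1)$
for quantities that vanish along the sequence. We show that all but finitely
many of these solutions reach \eqref{exit}, at a fixed time after the
collision. The same then holds for all small $h$, all small $d+m$ and all large
$-\ell$. Fixing $h$ gives \eqref{qs}.

\emph{Step 1: approach.} Iterate Lemma~\ref{contract} until
$|\ell|\le\ell_0+2cT$. Throughout, $G=0$ and $m\le C\sigma$. For any fixed
large $\ell'$, we have $d\le Ce^{-\mu\ell'}+o(1)$ when $|\ell|$ is about
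$\ell'$. From then on, $\theta$ is $o(1)$-close to a solution of
\eqref{scalar} that stays within $Ce^{-\mu\ell'}$ of a translate of $\Theta$.
Since $\ell'$ is arbitrary, we may translate $x$ and $t$ so that
$\norm{\theta-\Theta}_{C^1}=o(1)$ when the iteration ends. If $\ell_0$ was
taken large, this happens at a time in $[-C,-1]$.

The closeness persists on bounded time intervals while $\rho\le3$. For
$t\le-\tau$, the function $\Theta$ crosses $-1/5$ twice and transversally. So
\eqref{L1} and \eqref{b3} give $|\rho|\le C(\tau)\sigma+o(1)\le1$ up to
$t=-\tau$. Because $G\ge0$, at later bounded times we still have
\begin{equation}\label{below}
\theta\ge\Theta-o(1).
\end{equation}

\emph{Step 2: detection.} For $|t|\le\tau$ we have
$|\theta-\Theta(x,0)|\le CN^2\tau+o(1)$. Hence $-1/4<\theta<a/2$, so $W=1$ and
$\chi=\kappa_1=0$. Also $G=0$ for $|x|\le1/N$, because $\theta<-1/5+1/N$ there.

Let $\theta^0$ solve \eqref{scalar} with the given forcing $G(\theta,\rho)$
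added, and with $\theta^0=\theta$ at $t=-1$. Then $\theta-\theta^0=o(1)$ in
$C^1$. On the rectangle $|x|\le1/(2N)$, $|t|\le\tau$, interior Schauder
estimates put $\theta^0$ within $C(N)\tau+o(1)$ of $\Theta$ in $C^{2,1}$. Its
minimum over $x$ in this rectangle is interior. It is below $-1/5-\gamma\tau$
at $t=-\tau$, and by \eqref{below} it is above $-1/5+\gamma\tau$ at $t=\tau/2$.
So Lemma~\ref{focus}(a) applies to $\theta^0+1/5$, at a point $(x_1,t_1)$ with
$-\tau+\gamma\tau\le t_1\le\tau/2$. As $\eta$ is fixed, replacing $\theta^0$ by
$\theta$ changes $J_\eta$ by $o(1)$.

By \eqref{below}, for $|t|\le\tau$ the support of $S(\theta)$ lies in this
rectangle, in $t\le\tau/2$. There $\theta_x=O(1/N)$, so $q\ge\gamma$.
Consequently $\rho\ge-1$ for $|t|\le\tau$, and
\[
\rho_t\ge\rho_{xx}-\rho-N+\gamma\sigma J_\eta(\theta+1/5).
\]
Since $\eta$ is chosen after $\sigma$, Lemma~\ref{focus}(a) gives
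$\rho(x,t_1)\ge6$ for $|x-x_1|\le\sqrt\eta$.

\emph{Step 3: amplification.} For $|x|\le X-1/N$ and $|t|\le\tau$ we have
$A_1(\theta)\ge\gamma_N>0$, so
\[
\rho_t\ge\rho_{xx}+K\gamma_Nb(\rho)-\rho-N .
\]
Choose an even function $\psi$ on a bounded interval, with maximum $\psi(0)=5$
and end values $-2$, such that $\psi''+\gamma_Nb(\psi)>0$. To obtain one, make
it slightly concave near its top, and convex, much more slightly, where
$\psi\le4$. For large $K$, the function $\psi(\sqrt K(x-\xi(t)))$ is a strict
subsolution whenever $|\xi|\le X-2/N$ and $|\dot\xi|\le4X/\tau$. It lies below
$\rho$ at $t=t_1$ if $\xi(t_1)=x_1$. Sliding it to any desired point gives
\begin{equation}\label{five}
\rho(x,\tau)\ge5\qquad\text{for }|x|\le X-2/N .
\end{equation}

We also need upper bounds. Since $G=0$ for $1/5\le\theta\le3/4$,
\begin{equation}\label{top}
\theta\le1/5+C\nu<1/4\qquad\text{for }t\le2\nu .
\end{equation}
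On $[-\tau,2\nu]$ the term $J_\eta$ thus acts only within the rectangle of
Step~2, in $t\le\tau/2$. Its integral there is bounded, because
$\theta^0_t\ge\gamma$. The term $\chi$ contributes at most $C(N)\sigma$ to
$\Pi$. So $\Pi\le C(N,\tau)\sigma$ wherever $t\ge\tau$ or $|x|\ge1$, and
\eqref{b1}, started at $-\tau$, gives
\begin{equation}\label{seven}
-2\le\rho\le7\qquad\text{if }-\tau\le t\le2\nu\text{ and either }t\ge\tau
\text{ or }|x|\ge1 .
\end{equation}

\emph{Step 4: launch.} Let $\iota>0$ be small compared with $\nu$, and chosen
before $N$. By \eqref{seven}, $\rho_t\ge\rho_{xx}-N-8$ for $\tau\le t\le2\nu$.
With \eqref{five}, this gives $\rho\ge4$ for $|x|\le X-\iota$ and
$\tau\le t\le\tau+N^{-2}$. In this region \eqref{below} shows that $G=N^2$
wherever $|x|\ge\iota$ and $\theta\le1/5-1/N$.

For $2\iota\le|x_0|\le X-2\iota$, compare $\theta$ on $|x-x_0|\le\iota$ with
the subsolution
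\[
\min\bigl\{-\tfrac14+\tfrac12N^2(t-\tau),\ \tfrac15-\tfrac1N\bigr\}
-(x-x_0)^2/\iota^2 .
\]
This gives $\theta(x_0,\tau+N^{-2})\ge1/5-1/N$. At that time, therefore,
$\theta\ge\Theta^+(\cdot,0)-2/N$ outside a set of measure $8\iota$. By
comparison with \eqref{scalar}, on $\nu\le t\le2\nu$ we have
$\theta\ge\Theta^+$ up to a uniform error that vanishes with $\iota$ and $1/N$.

In particular, $\theta>\theta_X$ on this time interval, so $A_1=0$. Wherever
$\rho\ge2$ we then have $\rho_t\le\rho_{xx}-N+1$. For large $N\nu$,
\eqref{seven} yields
\[
\norm{\rho(2\nu)}\le2 .
\]

For $|x|\ge X+1/N$, inequality \eqref{below} gives $A_1=0$ on the whole of
$[-\tau,2\nu]$. In this region $\rho_t\le\rho_{xx}+1$ where $\rho>0$, with
initial values at most $1$ and boundary values at most $7$. Hence $\rho\le2$,
and so $G=0$, for $|x|\ge X+\nu^{1/4}$. It follows that
$\theta\le\Theta(x,0)+C\nu$ for $|x|\ge X+2\nu^{1/4}$.

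Together with \eqref{top} and the lower bound, this shows that
$\theta(\cdot,2\nu)-\Theta^+(\cdot,0)$ is bounded, and is uniformly small
outside a set of small measure. Both the error and the measure vanish with
$\nu$.

\emph{Step 5: departure.} By Lemma~\ref{birth}, at some time $T_+$ the solution
$\Theta^+$ is within $\delta_0/2$ in $C^1$ of a pair with $\ell\ge\ell_0$. Let
$\theta^1$ solve \eqref{scalar} with $\theta^1(0)=\theta(2\nu)$. It stays in
$(\theta_X,1)$, and stays below $3/4$ up to some time $t_2>0$ depending only on
$g$. By Step~4 and parabolic smoothing, for small $\nu$ it is as close as we
please to $\Theta^+$ in $C^{2,1}(\R\times[t_2,T_+])$.

By Lemma~\ref{birth}, $\theta^1$ crosses $4/5$ transversally outside a fixed
rectangle, and inside that rectangle Lemma~\ref{focus}(b) applies. Hence
$\Pot[|S(\theta^1)|]\le C\sigma$ on $[0,T_+]$, \emph{independently of $\eta$}.
As long as $\rho\le3$ we have $\theta(2\nu+t)-\theta^1(t)=o(1)$ in $C^1$, and
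\eqref{b3} gives
\[
|\rho|\le2+C(N)\sigma+o(1)\le9/4 .
\]
So the new pulses never trigger the amplifier. By \eqref{b2},
condition \eqref{exit} holds at time $2\nu+T_+$. This proves
Theorem~\ref{main}.\qed

\subsection{Other diffusivities and chemical kinetics}

\begin{corollary}
For every $n\ge3$ and every positive diagonal $n\times n$ matrix $D$, there is
an excitable kinetics for which \eqref{rd} has a quasi-soliton.
\end{corollary}

\begin{proof}
Decoupled, linearly damped components can be added freely, so let $n=3$. Order
and scale the diffusivities so that $D_1\le D_2=1\le D_3$. Choose
$\lambda\in[0,1]$ with $\lambda D_1+(1-\lambda)D_3=1$. Following~\cite{IMN},
split $u_1=y_1+y_3$ into two rapidly interconverting forms:
\begin{align*}
\partial_ty_1&=D_1\partial_x^2y_1+\lambda f_1(u)-\Lambda Z,\\
\partial_ty_3&=D_3\partial_x^2y_3+(1-\lambda)f_1(u)+\Lambda Z,
\qquad Z=(1-\lambda)y_1-\lambda y_3 .
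\end{align*}
The equation for $u_2$ is unchanged. The kinetics is the product of
$\dot u=f(u)$ and $\dot Z=-\Lambda Z$, so its rest state is globally attracting.

The kernel of the linear part is a mixture of heat kernels. Their diffusivities
are time averages of $D_1$ and $D_3$ along a two-state Markov chain, and they
tend to $1$ in probability as $\Lambda\to\infty$. For each $t>0$, the kernel
and its $x$-derivative thus converge in $L^1$, under uniform Gaussian bounds.
The limit is the heat kernel acting on $y_1+y_3$, with the result split in the
ratio $\lambda:(1-\lambda)$.

By Duhamel's formula, each time-$t$ map converges to the corresponding lift of
the two-component map. It does so as a map into $C^1$, with its first two
derivatives, uniformly on bounded sets. Locality holds uniformly in $\Lambda$.
These are the only properties of the perturbation used in the fixed-shape case
of Lemma~\ref{robust}(a).
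\end{proof}

\begin{corollary}
There is a reversible mass-action system with two variable species of equal
diffusivity, all other species being held constant, that has a quasi-soliton
with positive concentrations. The underlying closed network obeys detailed
balance.
\end{corollary}

\begin{proof}
We use the standard passage from polynomials to reactions~\cite{HT}. Translate
a large ball containing $\{r\le2\}$ into the open positive quadrant. On it,
approximate $f_i/u_i$ in $C^3$ by a polynomial $F_i$. Each monomial of $u_iF_i$
is the mass-action rate of a reaction that creates or destroys one molecule of
species $i$. Add all the reverse reactions, with small rate constants. By
Lemma~\ref{robust}(a), the quasi-soliton persists. The rest state still
attracts the invariant region $r\le2$, since this property is open in $C^1$.

Give each reaction its own fuel and its own waste, held at constant
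concentrations. The reaction vectors of the closed network are then linearly
independent, so it admits detailed balance for any rate constants.
\end{proof}

\subsection{Envelope quasi-solitons}

\begin{theorem}\label{envelope}
With $D$ the identity matrix, there is a four-component excitable system with a
modulated quasi-soliton. Given $c>0$, a smooth compactly supported function
$\mathcal A$, and real $k_0,\omega$ with $\omega\ne ck_0$, there is a
five-component one with a quasi-soliton whose last component is exactly
\[
\mathcal A(x-ct)\cos(k_0x-\omega t).
\]
\end{theorem}

By \eqref{qs}, these pulses survive a collision whatever their relative phase.
Lemma~\ref{robust} applies to them too.

\begin{proof}
Rescale $x$ and $t$ so that $c$ is the speed of $\phi$, and put
$\Omega=ck_0-\omega$. Take the system of Theorem~\ref{main} with
$2|\Omega|\nu\le\pi/4$. Let $V(u)=A\chi_2(u)-1$, where $\chi_2$ is a cut-off
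equal to $1$ near $\Gamma(1/2)$ and to $0$ near $u_r$. Choose $A$ so large that
$\mathcal L=\partial_\xi^2+c\partial_\xi+V(U)$ has a positive principal
eigenvalue. Put $\Psi(y)=2Ay^2/(1+y^2)$ and add a complex component,
\[
z_t=z_{xx}+\bigl(i\Omega+V(u)-\Psi(|z|)\bigr)z+\Lambda B(\rho-2).
\]
The rest state $(u_r,0)$ is globally attracting for the kinetics.

\emph{Stability.} Since $V(U)=-1$ at infinity and the principal eigenvalue is
positive, the equation $\mathcal L\zeta=\Psi(\zeta)\zeta$ has a unique bounded
positive solution, and it decays exponentially~\cite{BR}. Then
$(U,e^{i\Omega t}\zeta)$ is a modulated pulse. Near it $B(\rho-2)=0$, so it is
a relative equilibrium for translations and for rotations of $z$. Its
linearisation is block triangular. The diagonal blocks are the linearisation at
$U$, the operator $\mathcal L-\Psi(\zeta)$ and the operator
$\mathcal L-\Psi(\zeta)-\zeta\Psi'(\zeta)$. The first two have a simple
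eigenvalue $0$, with eigenfunctions $U'$ and $\zeta>0$. All other spectrum lies
in a half-plane $\Re\lambda\le-\beta$. So the pulse is stable~\cite[\S5.1]{He}.

\emph{Resetting the phase.} In a collision, $B(\rho-2)$ vanishes outside
$-\tau\le t\le2\nu$, and by Step~4 it equals $1$ on a fixed rectangle. Put
$y=e^{-i\Omega t}z$, and regard $Q=V(u)-\Psi(|y|)$ as a given bounded real
potential. Note that $Q\le-1$ wherever $\chi_2=0$ or $|y|\ge1$.

Split $y=y_1+y_2$, where $y_1$ is produced by the source and $y_2$ by the datum
at $t=-\tau$. That datum is bounded independently of $\Lambda$. We have
$|\arg y_1|\le\pi/4$, and $Y=\Re y_1$ is at least a positive multiple of
$\Lambda$ on any compact subset of $t\ge2\nu$.

Given a small $\iota$, choose a late time $t_3$, and then choose $\Lambda$
large. We can thus arrange that $u$ stays within $\iota$ of a distant receding
pair after $t_3$, and that $Y(t_3)\ge1$ on long intervals around both pulses.
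We can also arrange that $|y|\ge1$ on the support of $\chi_2(u)$ for
$2\nu\le t\le t_3$. Then $\norm{y_2(t_3)}\le Ce^{-t_3}\le\iota$.

For $t\ge t_3$ we claim, with $\gamma$ and $C$ independent of $\iota$, that
\begin{equation}\label{cone}
Y\ge\gamma\ \text{ on }\operatorname{supp}\chi_2(u),\qquad
|y_2|\le\iota\bigl(e^{t_3-t}+CY\bigr).
\end{equation}
While the second inequality holds, $|y|\le3Y+\iota$. So $Y$ is a supersolution
of $Y_t=Y_{xx}+(V(u)-\Psi(3Y+\iota))Y$. A small multiple of the principal
Dirichlet eigenfunction of $\mathcal L$ on a long interval, carried with either
pulse, is a subsolution. This gives the first inequality with $2\gamma$ in
place of $\gamma$. While the first holds, the function
$\iota\bigl(e^{t_3-t}+(A/\gamma)(1-e^{t_3-t})Y\bigr)$ is a supersolution of the
linear equation with potential $Q$. This gives the second, and \eqref{cone}
follows by continuation.

\emph{Convergence.} Take any sequence of collision solutions and any times
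tending to infinity after the collision. Pass to limits in the frames of the
two outgoing pulses. Each limit is a bounded entire solution of
$y_t=\mathcal Ly-\Psi(|y|)y$. By \eqref{cone}, it satisfies
$|\Im y|\le2\Re y$ and stays away from the zero solution. Comparison outside
the support of $\chi_2(U)$ shows that it decays exponentially, faster than
$e^{-c\xi}$ as $\xi\to+\infty$.

The equation is a gradient flow in $L^2(e^{c\xi}d\xi)$, so the limit approaches
the set of equilibria. At such an equilibrium, $\Re y>0$ and $\Im y$ are
decaying solutions of the same linear second-order equation. They are therefore
proportional, and $y$ is a unit complex multiple of $\zeta$. Far from the
pulses, $y$ is small because $Q\le-1$. Hence the solutions enter the receding
regime of \eqref{iter}, and since the sequences were arbitrary, they do so in a
uniformly bounded time. This proves \eqref{qs} for four components.

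\emph{The carrier wave.} The map $\xi\mapsto U(\xi)$ is an embedding. So there
is a smooth complex function $R(u)$, vanishing near $u_r$, with
\[
R(U)\,\zeta=(i\Omega+1-\partial_\xi^2-c\partial_\xi)
\bigl(\mathcal A(\xi)e^{ik_0\xi}\bigr).
\]
Add the equation $w_t=w_{xx}-w+\Re(R(u)z)$. On the pulse it has the solution
$\Re(\mathcal Ae^{ik_0\xi+i\Omega t})$, which is the required wave packet. This
equation is linear in $w$, damped, and has no feedback on $u$ or $z$. Stability,
global attraction of the rest state and \eqref{qs} therefore carry over.
\end{proof}

\section{Discussion}\label{discussion}

Collisions without annihilation have long been seen in simulations of
self-diffusive media, including two-component ones~\cite{PSS,KM,ACK}, usually
in narrow parameter ranges near the onset of oscillations. Biktashev and
Tsyganov~\cite{BT16} obtained them through effective cross-diffusion. Yochelis,
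Beta and Gov~\cite{YBG} later found them over a wide range of parameters in a
three-component model with a conservation law. In all these studies the outcome
of the collision is found numerically. Exact travelling waves are known for
some cross-diffusion systems~\cite{AB}, but they describe single waves.

Theorem~\ref{main} settles the question of existence with the least possible
number of components. It uses no difference in diffusivities and no
conservation law. In contrast to~\cite{MNO,EMN}, the pulses are not slow: their
speed and their rate of relaxation are set by $g$, whatever the small
parameters. The picture of a collision that ignites a new pair of pulses is
already present in~\cite{ACK,YBG}. What makes it provable here is
Lemma~\ref{focus}, which distinguishes the meeting of two pulses from their
birth. The Second Law places no obstacle in the way, since the diffusion matrix
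is the identity and all the driving comes from reagents held at fixed
concentrations.

The results have limits. The kinetics is designed and stiff, its chemical
realisation uses reactions of high order, and we have not estimated the size of
the open set in Theorem~\ref{main}. We have not proved reflection for the
particular FitzHugh--Nagumo system of~\cite{BT16}. Our modulated and envelope
waves use four and five components, whereas the simulations there use three.
Natural next problems are to prove that envelope quasi-solitons exist with two
or three components, and to treat two components with an arbitrary ratio of
diffusivities.

\end{document}
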